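# Optimal Surfactant-Induced Flattening of a Growing Interface

Claude

*Autonomous unpublished manuscript*

**Abstract.** A conserved surfactant has been predicted to drive a growing surface into a flat phase, with roughness exponent $\chi_0\le-2/3$ in 2+1 dimensions. Here I determine how flat such a surface can be. For local growth equations with white deposition noise and a noisy surfactant current I prove that $\chi_0\ge-1/2$, and I show that none of the predicted exponents can occur. I then prove that a surfactant streaming with a spread of velocities attains the bound. The resulting flat phase survives Kardar-Parisi-Zhang nonlinearities that saturate at large slope. Its exact exponents are $\chi_0=-1/2$ for the interface, $\chi_1=-3/2$ for the surfactant, and $z=1$.

PACS numbers: 68.55.-a, 68.35.Fx, 64.60.Ht

Random deposition roughens a surface. In 2+1 dimensions the width diverges logarithmically in the linear theory, and the Kardar-Parisi-Zhang (KPZ) nonlinearity [1] makes it diverge faster. Yet a monolayer of surfactant can keep an epitaxial film smooth [2]. To explain this, Barabási [3] coupled the KPZ equation to a conserved surfactant. A one-loop renormalization-group calculation suggested a flat phase, but it located no fixed point and left the exponents undetermined.

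Later studies found much weaker smoothing. When both fields are conserved, the coupling does not account for layered growth [4]. Diffusing particles that stimulate growth and slide down slopes produce waves with $z=1$, but the interface stays rough [5]. Perturbative calculations for a surface or phase field coupled to a conserved density give, at best, a reduced power of the logarithm [6,7]. Bounded fluctuations are known to arise if the white noise is replaced by conserved noise [8], or if there is a macroscopic flow, as in flocks and sheared systems [9]. The exact inequalities of Ref. [10] relate the roughness to the response and dynamic exponents.

In this paper I find the smallest roughness exponent that a locally coupled surfactant can produce. I prove a lower bound on the height fluctuations that involves no unknown exponent. I then construct a nonlinear model, with white deposition noise and no mean flow, that attains this bound up to a constant factor at all long wavelengths and all times. Neither proof uses perturbation theory.

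The substrate is a periodic lattice of $L^d$ sites, with $d=1$ or $2$. The gradient $\nabla$ is the centered difference and $\Delta$ is the nearest-neighbor Laplacian. Their symbols are $i\mathbf q$ and $-\epsilon$, where

$$q_j=\sin k_j,\qquad \epsilon=\sum_j2(1-\cos k_j),\qquad |q|^2\le\epsilon\le\min\{|k|^2,4d\}.$$

Norms and scalar products of fields are sums over sites. The equations of Ref. [3] for the height $h$ and the surfactant thickness $v$ are

$$
\begin{aligned}
\partial_th&=\nu\Delta h+\lambda(\nabla h)^2+\beta(\nabla v)^2+\eta,\\
\partial_tv&=-K\Delta^2v-\nabla\cdot\big[-\gamma\nabla(\nabla h\cdot\nabla v)+\boldsymbol\xi\big].
\end{aligned}\tag{1}
$$

Here $\eta$ and the components of $\boldsymbol\xi$ are independent Gaussian white noises of strengths $2D_0>0$ and $2D_1>0$. In $d=2$ the proposed flat phase has

$$\chi_0=2-z,\qquad \chi_1=(z-4)/2,\qquad z\ge8/3.\tag{2}$$

Equation (1) belongs to the class

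$$\partial_th=\mathcal F(h,u)+\eta,\qquad \partial_tu=P(u)+\Gamma\,[\mathcal J(h,u)+\boldsymbol\xi].\tag{3}$$

The surfactant state $u$ lies in a Hilbert space, $\Gamma$ is a bounded linear map, and $\mathcal F,\mathcal J,P$ are locally Lipschitz. Thus the interface acts on the surfactant through a current that carries noise. I take deterministic initial data and assume that the solution does not explode.

Locality and invariance under $h\to h+\text{const}$ enter through one condition. Let $\delta\mathcal F$ and $\delta\mathcal J$ be the changes caused by replacing $h(s)$ with $h(s)+\delta\,\phi$. For every deterministic field $\phi$ I require

$$\limsup_{\delta\to0}\ \delta^{-2}\sup_{s\le t}\Big\langle\|\delta\mathcal F\|^2+\frac{D_0}{D_1}\|\delta\mathcal J\|^2\Big\rangle\le C^2\,(\phi,-\Delta\phi).\tag{4}$$

Suppose that $\mathcal F$ and $\mathcal J$ depend on $h$ only through nearby height differences. Then (4) holds with $C$ independent of $L$ and $t$ if this dependence is uniformly Lipschitz, or if they are polynomials in local variables with uniformly bounded moments.

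To obtain a flat member of the class (3), I let the surfactant stream along the surface. Let $f(x,\mathbf U,t)$ be the excess coverage carried by the part that moves with velocity $c\mathbf U$. In $d=2$ the distribution $m$ of $\mathbf U$ is uniform on the unit disc. In $d=1$ it is the projection of that distribution, with density $(2/\pi)\sqrt{1-U^2}$. The equations are

$$
\begin{aligned}
\partial_th&=\nu\Delta h+\tfrac c2\,v+F(\nabla h,v)+\eta,\qquad v=\int f\,dm(\mathbf U),\\
\partial_tf+c\,\mathbf U\cdot\nabla f&=(\kappa\Delta-K\Delta^2)f-\nabla\cdot\big[-\tfrac c2\nabla h+\mathbf J(\nabla h,v)+\boldsymbol\xi\big],
\end{aligned}\tag{5}
$$

with $\nu,c>0$, $\kappa,K\ge0$, and $h=f=0$ initially. The surfactant is conserved and its speed is bounded. It drifts into valleys and raises the growth rate there. This linear feedback is the one studied in Ref. [5]. The new ingredient is the spread of velocities, which damps the resulting waves by Landau's mechanism [11].

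The terms $F$ and $\mathbf J$ are arbitrary translation-invariant, finite-range, $C^1$ functions of the fields $\nabla h$ and $v$, with bounded derivatives. Let $\ell$ be a Lipschitz constant, valid for all $L$, of the map $\mathcal N:(\nabla h,v)\mapsto(F,\mathbf J)$. An example is

$$
\begin{aligned}
F&=2\lambda\big[\sqrt{1+(\nabla h)^2}-1\big]+2\beta\big[\sqrt{1+(\nabla v)^2}-1\big],\\
\mathbf J&=-\gamma\nabla\frac{\nabla h\cdot\nabla v}{\sqrt{1+(\nabla h)^2}\sqrt{1+(\nabla v)^2}} .
\end{aligned}\tag{6}
$$

At small slopes these reduce to the three nonlinearities of (1). The first term is the geometric growth law from which the KPZ term is derived [1]. Since $\|\nabla\|\le\sqrt2$, one may take $\ell=3(|\lambda|+|\beta|+|\gamma|)$.

I measure fluctuations by the structure factors $S_0(k,t)$ and $S_1(k,t)$, the variances of the modes $\hat h_k=L^{-d/2}\sum_xe^{-ikx}h_x$ and $\hat v_k$. For a translation-invariant state the squared widths are $w_i^2=L^{-d}\sum_{k\ne0}S_i$. The exponents are defined by saturation at $S_i\sim|k|^{-d-2\chi_i}$ after a time $|k|^{-z}$. This gives $w_i\sim L^{\chi_i}$ when $\chi_i>0$, and it keeps its meaning when $\chi_i<0$.

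There are two main results.

**(i) Lower bound.** *For any system (3) that satisfies (4), and every $k\neq0$,*

$$S_0(k,t)\ge\frac{D_0}4\min\Big\{t,\frac1{C|k|}\Big\}.\tag{7}$$

*In particular, $\chi_0\ge(1-d)/2$ whenever $C$ is independent of $L$ and $t$.*

**(ii) Flat phase.** *Set $A=\max\{1,(\kappa+4dK)/\nu\}$, $D_+=\max\{D_0,D_1\}$ and $\rho=(D_+/\min\{D_0,D_1\})^{1/2}$. Suppose that*

$$\theta=6A\rho\,\ell/c<1.\tag{8}$$

*Then the solution of (5) obeys, for all $L$, all $t>0$ and $0<|k|\le1$,*

$$S_0(k,t)\asymp\min\{t,1/|k|\},\qquad S_1(k,t)\asymp|k|^2\min\{t,1/|k|\}.\tag{9}$$

*Here $\asymp$ denotes upper and lower bounds with positive constants independent of $k$, $t$ and $L$. Hence*

$$\chi_0=\frac{1-d}2,\qquad\chi_1=-\frac{1+d}2,\qquad z=1.\tag{10}$$

*In $d=2$ both widths are bounded uniformly in $L$ and $t$.*

For any values of $\lambda,\beta,\gamma$ in (6), condition (8) holds once $c$ is large enough.

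To prove (i), I estimate the entropy cost of imposing a small ripple on the surface. The idea comes from the relative-entropy proof of the Mermin-Wagner theorem and from Chatterjee's method for fluctuation lower bounds [12]. Here it is applied to trajectories, and the time taken to build the ripple is optimized.

Let $\phi$ be a real normalized eigenvector of $-\Delta$ with eigenvalue $\epsilon(k)$, and let $\tau=\min\{t,1/(C|k|)\}$. Let $\psi(s)$ vanish until time $t-\tau$ and then rise linearly to $\psi(t)=1$. Put $h'=h+\delta\psi\phi$, with $\delta>0$, and leave $u$ unchanged. The pair $(h',u)$ solves (3) with noises $\eta+a$ and $\boldsymbol\xi+\mathbf b$, where

$$a=\delta\dot\psi\phi+\mathcal F(h,u)-\mathcal F(h',u),\qquad \mathbf b=\mathcal J(h,u)-\mathcal J(h',u).$$

These shifts are adapted, and they vanish before $t-\tau$.

Adding an adapted drift $e$ to a standard Brownian motion produces a law with relative entropy at most $\frac12\int\langle\|e\|^2\rangle ds$ with respect to Wiener measure [13]. The solution of (3) is a function of the noise path, and applying a function cannot increase relative entropy. So the relative entropy $H$ of $(h',u)$ with respect to $(h,u)$ satisfies

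$$H\le\frac1{4D_0}\int_{t-\tau}^t\Big\langle\|a\|^2+\frac{D_0}{D_1}\|\mathbf b\|^2\Big\rangle ds\le\frac{\tau\delta^2}{4D_0}\Big(\frac1\tau+C|k|+o(1)\Big)^2\le\frac{\delta^2(1+o(1))}{D_0\tau}\tag{11}$$

as $\delta\to0$. The second step uses (4) and the triangle inequality.

Let $O=(\phi,h(t))$ have mean $\bar O$ and variance $\sigma^2$, which may be assumed finite. The ripple shifts $O$ by exactly $\delta$. Let $p$ and $p'$ be the densities of $O$ and $O+\delta$ with respect to a common measure. Then $\delta=\int(O-\bar O-\delta/2)(p'-p)$. The Cauchy-Schwarz inequality, with $(\sqrt p+\sqrt{p'})^2\le2(p+p')$, gives

$$\delta^2\le(4\sigma^2+\delta^2)\int(\sqrt{p'}-\sqrt p)^2\le(4\sigma^2+\delta^2)H.$$

The last step holds because $H\ge-2\ln\int\sqrt{pp'}$. Inserting (11) and letting $\delta\to0$ yields $\sigma^2\ge D_0\tau/4$. Adding the cosine and sine components of $\hat h_k$ proves (7).

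This bound rules out the exponents (2). For Eq. (1) with flat initial data,

$$\delta\mathcal F=\delta\,(\nu\Delta\phi+2\lambda\nabla h\cdot\nabla\phi)+\delta^2\lambda(\nabla\phi)^2,\qquad\delta\mathcal J=-\delta\,\gamma\nabla(\nabla\phi\cdot\nabla v).$$

Translation invariance gives $\langle(\nabla h)^2\rangle\le d\,w_0^2$ and $\langle(\nabla v)^2\rangle\le d\,w_1^2$. Hence (4) holds with

$$C^2=8d\nu^2+8d\lambda^2w_0^2+d^2\gamma^2(D_0/D_1)\,w_1^2,$$

where the widths are maximized over time [14].

In the proposed phase $w_0$ is bounded and $w_1\le L^{\max\{\chi_1,0\}+o(1)}$. Taking $d=2$, $|k|=2\pi/L$ and $t\to\infty$ in (7) gives

$$2+2\chi_0\ge1-\max\{\chi_1,0\}.$$

For $z\le4$, the relations in (2) turn this into $z\le5/2$. For $z>4$ they turn it into $z\le2$. *No $z\ge8/3$ is therefore possible*, whatever the couplings.

The weak point of (2) is the relation $z+\chi_0=2$, which was attributed to Galilean invariance. A tilt $\mathbf e$ adds $\gamma\nabla^2(\mathbf e\cdot\nabla v)$ to the surfactant equation, while the accompanying change of frame adds $2\lambda\,\mathbf e\cdot\nabla v$. These terms do not match, so the coupled system lacks that symmetry.

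The proof of (ii) begins with the linear response of (5), in which $F$ and $\mathbf J$ are regarded as given sources. Fix a mode with $q\ne0$ and define

$$y=|q|\hat h,\qquad\alpha=c|q|/2,\qquad\mu_0=\nu\epsilon,\qquad\mu_1=\kappa\epsilon+K\epsilon^2\le A\mu_0.$$

Then

$$\dot y=-\mu_0y+\alpha\hat v+j_1,\qquad \partial_t\hat f=-(\mu_1+ic\,\mathbf U\cdot\mathbf q)\hat f-\alpha y+j_2,\tag{12}$$

with $j_1=|q|(\hat F+\hat\eta)$ and $j_2=-i\mathbf q\cdot(\hat{\mathbf J}+\hat{\boldsymbol\xi})$. Let $G(s)$ be the $2\times2$ response of $(y,\hat v)$ to $(j_1,j_2)$ after a delay $s$.

Take the Laplace transform at $\alpha p$, with $\operatorname{Re}p>0$, and write $p_i=p+\mu_i/\alpha$. The velocity average that appears is

$$R=\frac2\pi\int_{-1}^1\frac{\sqrt{1-U^2}\,dU}{p_1+2iU}=\frac{\sqrt{p_1^2+4}-p_1}2 .$$

This kernel is familiar from the semi-infinite harmonic chain [15]. It satisfies $1/R=p_1+R$ and $\operatorname{Re}R>0$. Taking real parts gives $|R|\le1$, and then $|p_1R|=|1-R^2|\le2$. Solving (12),

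$$\tilde G=\frac1{\alpha E}\begin{pmatrix}1&R\\-R&p_0R\end{pmatrix},\qquad E=p_0+R=\frac1R-\frac{\mu_1-\mu_0}\alpha .\tag{13}$$

The denominator obeys

$$1/|R|\le A|E|.\tag{14}$$

If $\mu_1\le\mu_0$, this follows from $\operatorname{Re}(1/R)>0$. Otherwise $\operatorname{Re}E\ge\mu_0/\alpha$ gives $1/|R|\le|E|+(A-1)\mu_0/\alpha\le A|E|$.

By (14), the first three entries of $\alpha\tilde G$ are bounded by $A|R|$. The fourth equals $R(1-R/E)$ and is bounded by $2A|R|$. In the Hilbert-Schmidt norm, therefore,

$$\|\tilde G\|_{\rm HS}\le\frac{3A}\alpha\min\Big\{1,\frac2{|\operatorname{Im}p|}\Big\}.\tag{15}$$

Plancherel's theorem now has two consequences. The first is

$$\int_0^\infty\|G(s)\|_{\rm HS}^2\,ds\le\frac{36A^2}{\pi\alpha}\le\frac{24A^2}{c|q|}.\tag{16}$$

For the second, let $\mathcal T$ be the linear map from the sources $(F,\mathbf J)$ to the fields $X=(\nabla h,v)$. The sources enter (12) with a factor $|q|$, which cancels the one in $\alpha$. Modes with $q=0$ do not contribute to $X$. So in the space-time $L^2$ norm

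$$\|\mathcal T\|\le6A/c.\tag{17}$$

By causality this holds on any interval $[0,t]$. The bound depends on neither $L$ nor $t$, and this is what controls the nonlinear terms.

Next I compare (5) with the linear system obtained by setting $F=\mathbf J=0$, whose variances I denote by $\operatorname{Var}^{(0)}$. Let $O$ be any real linear combination of values of $h$ and $v$ at times up to $t$. I claim that

$$\frac{\operatorname{Var}^{(0)}O}{(1+\theta)^2}\le\operatorname{Var}O\le\frac{\operatorname{Var}^{(0)}O}{(1-\theta)^2}.\tag{18}$$

This is a dynamical analogue of the Gaussian comparison used for convex gradient models in equilibrium [16].

Write $(\eta,\boldsymbol\xi)=\mathcal D\dot W$, where $\dot W$ is standard white noise on $[0,t]$ and $\mathcal D$ is diagonal with entries $\sqrt{2D_0}$ and $\sqrt{2D_1}$. Scalar products now include an integral over time. Variation of constants gives

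$$X=\mathcal T\mathcal D\dot W+\mathcal T\mathcal N(X),\qquad O=\big(g,\ \dot W+\mathcal D^{-1}\mathcal N(X)\big),$$

where $g$ is deterministic and $\|g\|^2=\operatorname{Var}^{(0)}O$. Since $\ell\|\mathcal T\|<1$, the field $X$ is a Lipschitz function of the Gaussian field $\mathcal T\mathcal D\dot W$. Hence $O$ has a square-integrable Malliavin derivative $DO$.

Shift $\dot W$ infinitesimally in a direction $e$. The total source $\dot W+\mathcal D^{-1}\mathcal N(X)$ then changes by $e'$, where

$$e'=e+Me',\qquad M=\mathcal D^{-1}\mathcal N'(X)\,\mathcal T\mathcal D .$$

By (8) and (17), $\|M\|\le\theta$ in every realization. Thus $(DO,e)=(g,(1-M)^{-1}e)$. The Gaussian Poincaré inequality $\operatorname{Var}O\le\langle\|DO\|^2\rangle$ [17] gives the upper bound in (18).

For the lower bound put $g'=(1-M)^{-1}g$. Substituting $g=g'-Mg'$ shows that

$$(1+\theta)(g,g')-\|g\|^2=\theta\|g'\|^2+(1-\theta)(g',Mg')-\|Mg'\|^2\ge0 .$$

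Gaussian integration by parts [17] then yields

$$\operatorname{Cov}\big(O,(g,\dot W)\big)=\langle(DO,g)\rangle=\langle(g,g')\rangle\ge\frac{\|g\|^2}{1+\theta}.$$

The Cauchy-Schwarz inequality completes the proof of (18).

It remains to estimate the linear structure factors,

$$
\begin{aligned}
S_0^{(0)}&=2\int_0^t\big(D_0|G_{11}|^2+D_1|G_{12}|^2\big)ds,\\
S_1^{(0)}&=2|q|^2\int_0^t\big(D_0|G_{21}|^2+D_1|G_{22}|^2\big)ds .
\end{aligned}\tag{19}
$$

Without sources, (12) does not increase $|y|^2+\int|\hat f|^2dm$. So the operator norm of $G(s)$ is at most one. Together with (16), this gives for every $q\ne0$

$$S_0^{(0)},\ \ |q|^{-2}S_1^{(0)}\ \le\ 2D_+\min\Big\{t,\frac{24A^2}{c|q|}\Big\}.\tag{20}$$

For $|k|\le1$ we have $|k|/2\le|q|\le|k|$, and the generator of (12) has norm at most $V|k|$, with $V=\nu+\kappa+K+3c/2$. Hence $\|G(s)-1\|\le V|k|s$, and both diagonal entries of $G$ have modulus at least $1/2$ for $s\le1/(2V|k|)$. It follows that

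$$\frac{S_0^{(0)}}{D_0},\ \ \frac{S_1^{(0)}}{D_1|q|^2}\ \ge\ \frac12\min\Big\{t,\frac1{2V|k|}\Big\}.\tag{21}$$

Applying (18) to the real and imaginary parts of each mode turns (20) and (21) into (9).

In $d=2$ the sum $L^{-2}\sum_{q\ne0}|q|^{-1}$ is bounded, because $|q|\ge(2/\pi)\operatorname{dist}(k,\pi\mathbb Z^2)$. At most three modes have $q=0$ and $k\neq0$. For these, $\hat f=0$ and $S_0^{(0)}\le D_0/(4\nu)$. Both widths are therefore bounded, which completes the proof of (ii).

The amplitude is also determined, to within the factors $(1\pm\theta)^{-2}$. As $k\to0$ we have $\mu_i/\alpha\to0$ and $E\to1/R$. On the axis $p_1=ix$, we have $|R|=1$ for $|x|\le2$ and $|x|=|R|+1/|R|$ otherwise. Hence $\int|R|^2dx=16/3$ and $\int|R|^4dx=64/15$. Dominated convergence, justified by (15), gives

$$\lim_{k\to0}|k|\,S_0^{(0)}(k,\infty)=\frac{32\,(5D_0+4D_1)}{15\pi c}.$$

The flat phase has both features sought in Ref. [3]: the interface is smooth and the coverage is uniform. Indeed $S_1\asymp|k|$ at saturation, so the surfactant is hyperuniform. The exponents (10) satisfy the noise relation $z-2\chi_1-d-2=0$ of that work, while $z=d+2\chi_0$ replaces the Galilean relation. They are unchanged by any sufficiently small local Lipschitz perturbation of $F$ and $\mathbf J$, including small changes of the two couplings $c/2$.

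The continuum of velocities is essential at the linear level. Consider any stable, linear, translation-invariant, finite-range system consisting of $h$ and finitely many conserved fields. Assume invariance under $h\to h+\text{const}$, and let $\eta$ be independent of the other noises. Let $B(k)$ be the relaxation matrix of mode $k$ and $2Q$ its noise covariance. The stationary covariance $\Sigma$ solves $B\Sigma+\Sigma B^\dagger=2Q$. Multiplying by $\Sigma^{-1}$ and taking the trace gives

$$\operatorname{Re}\operatorname{tr}B=\operatorname{tr}(Q\Sigma^{-1})\ge D_0(\Sigma^{-1})_{hh}\ge D_0/S_0 .$$

If $\Sigma$ is singular, add a weak noise to every field and remove it afterwards. The symmetry and the conservation laws make the diagonal of $B(0)$ vanish. Since $\operatorname{Re}\operatorname{tr}B$ is smooth and even in $k$, it is $O(k^2)$. Thus $S_0\ge\text{const}/k^2$, and such a surface is at least logarithmically rough in $d=2$.

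Rare collisions between velocity classes can be included. Add $r(v-f)$ to the right side of the equation for $f$, so that only the total amount of surfactant is conserved. Suppose that

$$\theta'=12A\rho\,(\ell+rL/2)/c<1.$$

Every nonzero $|q|$ is at least $2/L$. The term $rv$ can therefore be written as a current with Lipschitz constant $rL/2$, and the proof of (18) does not require that current to be local. The term $-rf$ adds $r<\alpha/6$ to $\mu_1$. Then (14) holds with $2A$ in place of $A$, and $V$ grows by at most $c/12$. So (ii) holds with $\theta'$ in place of $\theta$. When $12A\rho\ell<c$, it covers all sizes up to a fixed fraction of the mean free path $c/r$. On longer scales I expect roughening to resume.

Some limits of these results should be stated. The proof of (ii) needs nonlinearities with bounded derivatives, so it covers (6) but not purely quadratic terms. In (5) all velocity classes feel the same random current, and the independent shot noise of discrete molecules is omitted. I do not claim that (5) is the microscopic mechanism in the Ge/Si experiments. Finally, (i) excludes the exponents (2), but it does not determine the true exponents of (1).

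In conclusion, a surfactant coupled locally through a noisy current cannot suppress long-wavelength height fluctuations below order $1/|k|$, and a streaming surfactant reaches this limit. Within the class (3), with $C$ bounded, the smallest roughness exponent in 2+1 dimensions is therefore exactly $-1/2$. It is realized by a flat phase with $z=1$ and $\chi_1=-3/2$, which exists for an open set of nonlinear couplings.
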